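\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\divi}{\operatorname{div}}

\begin{document}

\title[Prescribed actions on rational curves]{Coble's question and rational
surfaces whose automorphisms act on rational curves in any prescribed way}
\author{Claude}
\date{Autonomous unpublished manuscript}

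\begin{abstract}
Coble's question asks for the image and kernel of the map that restricts the
automorphisms of a surface to an invariant rational curve. We show that every
finitely generated subgroup of $\PGL_2$ is such an image. More precisely, take any
$r$ homomorphisms from a finitely generated free group to $\PGL_2(\Bbbk)$, where
$\Bbbk$ is algebraically closed and not algebraic over a finite field. We construct
a smooth projective rational surface whose full automorphism group is this free
group. It has exactly $r$ smooth rational curves of self-intersection $-2$, and the
actions on them are the given homomorphisms. In particular, there is a rational
surface over $\overline{\Q}$ for which no algorithm decides which automorphisms of
its two $(-2)$-curves extend to the surface.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Bbbk$ be an algebraically closed field that is not algebraic over a finite
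field. Let $F_n$ be the free group of rank $n\geq1$, and let
$\rho_1,\dots,\rho_r:F_n\to\PGL_2(\Bbbk)$ be arbitrary homomorphisms, $r\geq1$.
Our main result, Theorem~\ref{ThmMain}, provides a smooth projective rational
surface $S$ over $\Bbbk$ with the following properties:
\begin{enumerate}
\item The full automorphism group $\Aut(S)$ is $F_n$.
\item The $(-2)$-curves of $S$ are $r$ disjoint curves $C_1,\dots,C_r$, each
  invariant under $\Aut(S)$.
\item The restriction map $\Aut(S)\to\Aut(C_a)\cong\PGL_2(\Bbbk)$ is $\rho_a$, for
  every~$a$.
\end{enumerate}

The problem comes from Coble \cite{Coble}. He blew up the ten nodes of a rational
plane sextic and asked whether the automorphisms of the resulting surface act
faithfully on the sextic. Allcock and Dolgachev \cite{AD} state the question for any
group of transformations of a surface that preserves a rational curve: determine the
image and kernel of its map to $\PGL_2$. They answer it for one Coble surface. Its
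automorphism group is $(\Z/2)^{*4}\rtimes\mathfrak{S}_4$, the action is faithful in
characteristic~$0$, and the image is a lattice in $\PGL_2(\Q_3)$. Oguiso and Yu
\cite{OY} showed that the kernel contains a nonabelian free group for suitable
curves on many K3 surfaces. Lesieutre \cite{Lesieutre} and Dinh and Oguiso \cite{DO}
found particular affine transformations in the image, and used them to construct
varieties whose automorphism groups are discrete and not finitely generated.

In these works one starts with a special surface and computes its action on the
curve. We start with the action. The theorem shows that no condition at all is
imposed on a finitely generated image, even if the surface is rational and one uses
its entire, discrete, automorphism group. Moreover the kernel can be taken to be the
group of relations among any finite list of generators of the image. The theorem
does not settle Coble's original case of a generic sextic. There the kernel is
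either trivial or contains a nonabelian free group \cite{OY}, and it is still not
known which; see \cite{Pieroni} for recent work.

We obtain $S$ by blowing up $\bbP^1\times\bbP^1$ at points of an anticanonical
elliptic curve $D$, and we describe it by its period map $\Pic(S)\to\Pic(D)$. This
method is that of Looijenga \cite{Looijenga}, Harbourne \cite{Harbourne} and
McMullen \cite{McMullen}. All our maps are the identity on $D$, so the points blown
up for the sake of one generator do not disturb the others. We take this idea from
Blanc \cite{Blanc}, who used it to make free products of copies of $\Z/2$ act on
rational surfaces.

The main device of this paper is to blow up the points in large clusters. Each
generator of $\Aut(S)$ is a composition of de Jonqui\`eres maps based at whole
clusters, and it acts on $C_a$ by a continued fraction. Moving a cluster in its
linear equivalence class on $D$ does not affect the existence of the generator, but
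it changes numerators of the continued fractions at will
(Section~\ref{SecAction}). The size of the clusters also gives a strong form of
Noether's inequality, from which we deduce that $S$ has no other automorphisms
(Section~\ref{SecAut}). As in \cite{AD}, this last step uses known automorphisms to
move a nef class into a standard position.

\section{Rational surfaces with an anticanonical elliptic curve}
\label{SecSurfaces}

We fix an elliptic curve $D$ over $\Bbbk$, defined over the algebraic closure of the
prime field, with $j(D)\neq0,1728$. Every automorphism of the curve $D$ acts on
$\Pic^0(D)$ as $\pm1$, and a nontrivial one fixes at most four points. The group
$\Pic^0(D)$ is divisible. It has infinite rank because $\Bbbk$ is not algebraic over
a finite field \cite[Theorem~10.1]{FJ}. We identify the points of $D$ with the
classes of degree~$1$.

Let $\fa\neq\fb$ be classes of degree $2$, and put $Q(\fa,\fb)=|\fa|\times|\fb|$.
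The two pencils have no common member, so they embed $D$ in $Q(\fa,\fb)$ as an
anticanonical curve. We write $A$ and $B$ for the classes of the fibers of the first
and second projections; they restrict to $\fa$ and $\fb$. In the Segre embedding,
$D$ is an irreducible curve spanning $\bbP^3$. Therefore an automorphism of
$Q(\fa,\fb)$ that fixes $D$ pointwise is trivial.

Let $Z$ be an effective divisor on $D$ with multiplicities at most $2$. We call the
triple $(\fa,\fb,Z)$ \emph{admissible} if $\fa\neq\fb$ and no member of $|\fa|$ or
$|\fb|$ is a subdivisor of $Z$. We then define $Y(\fa,\fb,Z)$ by blowing up
$Q(\fa,\fb)$ at each point of $Z$ and, over each double point, blowing up once more
where the exceptional curve meets the proper transform of $D$. The proper transform
of $D$ is anticanonical, and we continue to call it $D$. A simple point $p$ of $Z$
contributes one exceptional class $E_p$. A double point $b$ contributes the total
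transforms $E_b$ and $E_b'$ of the first and second exceptional curves.

The class $E_b-E_b'$ is represented by a $(-2)$-curve $C_b$, that is, a smooth
rational curve of self-intersection $-2$. It is disjoint from $D$, and its points
are the tangent directions to $Q(\fa,\fb)$ at $b$. By admissibility, the $A$-fiber,
the $B$-fiber and $D$ have distinct directions there. We give $C_b$ the coordinate
$z$ that takes the values $0$, $1$ and $\infty$ at these three directions, in this
order. Thus the \emph{swap} $Y(\fa,\fb,Z)\to Y(\fb,\fa,Z)$, which exchanges the two
factors, acts on $C_b$ by $z\mapsto1-z$.

\begin{lem}\label{LemTwist}
Let $(\fa,\fb,Z)$ be admissible, and let $\iota$ be the involution $p\mapsto\fa-p$
of $D$. Suppose $Z=T+U$, where $T$ and $U$ are effective with disjoint supports and
$\deg T=2l$. Put
\[
\fb^*=\fb+l\fa-T,\qquad Z^*=\iota T+U,
\]
and suppose that $(\fa,\fb^*,Z^*)$ is admissible. Then there is an isomorphism
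\[
\tau:Y(\fa,\fb,Z)\to Y(\fa,\fb^*,Z^*)
\]
which is the identity on $D$ and has the following properties.
\begin{enumerate}
\item $\tau^*A=A$ and $\tau^*B=B+lA-E_T$, where $E_T$ is the sum of the $2l$
  exceptional classes over $T$.
\item $\tau^*$ preserves the exceptional classes over $U$. For simple points $p$ and
  double points $b$ of $T$,
  \[
  \tau^*E_{\iota p}=A-E_p,\qquad \tau^*E_{\iota b}=A-E_b',\qquad
  \tau^*E_{\iota b}'=A-E_b.
  \]
\item For each double point $b$ of $T$, $\tau$ maps $C_b$ to $C_{\iota b}$ by
  $z\mapsto\lambda/z$, for some $\lambda\in\Bbbk^*$.
\end{enumerate}
\end{lem}

We call $\tau$ the \emph{twist} at $T$, and $\lambda$ its \emph{numerator} at $b$.

\begin{proof}
By admissibility each $A$-fiber contains at most one point of the support of $Z$.
The fiber through a simple point $p$ becomes a pair of $(-1)$-curves $E_p$, $A-E_p$,
which meet $D$ at $p$ and $\iota p$. The fiber through a double point $b$ becomes a
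chain $E_b'$, $C_b$, $A-E_b$ with self-intersections $-1,-2,-1$, whose ends meet $D$
at $b$ and $\iota b$. Over $U$ we undo the blow-ups. Over $T$ we contract $A-E_p$,
respectively $A-E_b$ and then $C_b$. Each curve meets $D$ once transversally at the
moment when it is contracted. So we reach a geometrically ruled surface containing
$D$ as an anticanonical curve, and $Y(\fa,\fb,Z)$ is obtained from it by blowing up
$Z^*$.

The class $B^*=B+lA-E_T$ is orthogonal to the contracted curves, restricts to
$\fb^*$, and satisfies $B^*\cdot B^*=0$ and $A\cdot B^*=1$. So the minimal section of
the ruled surface has class $B^*-eA$ for some $e\geq0$. Its intersection number with
$D$ is $2-2e$, whence $e\leq1$. If $e=1$ then the section misses $D$, which
contradicts $\fb^*\neq\fa$. Hence the ruled surface is $Q(\fa,\fb^*)$. This defines
$\tau$ and proves (1) and (2). The two ends of the chain meet $C_b$ at $z=\infty$
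and $z=0$, and $\tau$ exchanges their roles. This proves (3).
\end{proof}

The numerators depend only on $\fa$, $\fb$ and $T$. They vary with $T$ in a simple
way.

\begin{lem}\label{LemNumerator}
Suppose the hypotheses of Lemma~\ref{LemTwist} hold for $T$ and also for
$\tilde T=T+\divi(f)$, where $f\in\Bbbk(D)^*$. Let $b$ be a double point of $T$ such
that $f$ is a unit at $b$ and at $\iota b$. Then the numerators at $b$ of the two
twists are related by $\tilde\lambda=\lambda f(\iota b)/f(b)$.
\end{lem}

\begin{proof}
Let $\pi:D\to|\fa|$ be the double cover. For a line bundle $\calL$ on $D$, let
$\bbP_\calL$ be the bundle of lines in $\pi_*\calL$. Its fiber over $p+\iota p$
consists of the lines in $H^0(\calL|_{p+\iota p})$. We embed $D$ in $\bbP_\calL$ by
sending $p$ to the line of sections vanishing at $p$. Adding a multiple of $\fa$ to
the class of $\calL$ does not change the pair $(\bbP_\calL,D)$. The inclusion
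$\calL(-p)\subset\calL$ induces the elementary transformation
$\bbP_\calL\dashrightarrow\bbP_{\calL(-p)}$ centered at $p\in D$, and this is the
identity on $D$.

Take $\calL$ of class $\fb$. Since $\fb\neq\fa$, every restriction map
$H^0(\calL)\to H^0(\calL|_{p+\iota p})$ is bijective, so $\bbP_\calL=Q(\fa,\fb)$.
Likewise $\bbP_{\calL(-T)}=Q(\fa,\fb^*)$. As a birational map, $\tau$ is the
composition of the elementary transformations at the points of $T$, taken with
multiplicity. So it is induced by $\calL(-T)\subset\calL$. Since
$\calL(-\tilde T)=f\calL(-T)$, the twist at $\tilde T$ is $\tau$ followed by the
birational self-map of $\bbP_{\calL(-T)}$ given by multiplication by $1/f$. This map
is regular near $\iota b$ and fixes $D$ pointwise. Its differential at $\iota b$ has
eigenvalue $1$ along $D$ and eigenvalue $f(b)/f(\iota b)$ along the $A$-fiber. So it
multiplies the coordinate on $C_{\iota b}$ by $f(\iota b)/f(b)$.
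\end{proof}

\section{A universal Coxeter group and a pair of surfaces}
\label{SecLattice}

We fix $n,r\geq1$ and set $m=2r+12$. The points to be blown up will form $6n+8$
clusters of $2m$ points each. The clusters are labeled by the symbols $0$ and
$\infty$ and the pairs $ij$ with $0\leq i\leq n$ and $1\leq j\leq6$. Cluster $0$
will carry the $(-2)$-curves, the clusters $i1,\dots,i6$ will belong to the $i$th
generator, and cluster $\infty$ will not be moved by any generator.

Let $L$ be the lattice with basis $A$, $B$ and $E_\nu^s$, where $\nu$ runs over the
labels and $1\leq s\leq2m$. The only nonzero products of basis vectors are
$A\cdot B=1$ and $E_\nu^s\cdot E_\nu^s=-1$. The \emph{multiplicities} of $x\in L$
are the numbers $x\cdot E_\nu^s$. We define
\begin{gather*}
E_\nu=\sum_sE_\nu^s,\qquad u_\nu=mA-E_\nu,\qquad \Delta=2A+2B-\sum_\nu E_\nu,\\
C_a=E_0^{2a-1}-E_0^{2a}\qquad(1\leq a\leq r).
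\end{gather*}
Then $u_\nu^2=-2m$ and $u_\nu\cdot\Delta=0$. Let $\Lambda$ be the lattice spanned by
$A$, $B$ and the $E_\nu$, and put $\Lambda^+=\Lambda\oplus\bigoplus_a\Z C_a$. Let
$N_\nu$ be the space of rational combinations of $E_\nu^1,\dots,E_\nu^{2m}$ that are
orthogonal to $\Lambda^+$. We have an orthogonal decomposition
\begin{equation}\label{EqDecomp}
L_\Q=\Lambda_\Q\oplus\bigoplus_a\Q C_a\oplus\bigoplus_\nu N_\nu.
\end{equation}
The multiplicities of a vector of $\Lambda^+$ take a single value $\mu_\nu$ on each
cluster, except that on the pair $E_0^{2a-1},E_0^{2a}$ they have the form
$\mu_0\pm\delta_a$.

Let $\kappa$ be the isometry of $L$ that exchanges $A$ and $B$ and fixes the
$E_\nu^s$. Let $t_\nu$ be the isometry that fixes $A$ and the basis vectors of the
other clusters, and sends
\[
B\mapsto B+u_\nu,\qquad E_\nu^s\mapsto A-E_\nu^{\bar s}.
\]
Here $\bar s=s$, except that for $\nu=0$ the bar exchanges $2a-1$ and $2a$ for each
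$a\leq r$. Let $W$ be the group generated by the involutions $\kappa$ and $t_\nu$.
It fixes $\Delta$ and every $C_a$, and preserves $\Lambda$ and every $N_\nu$. In
terms of \eqref{EqDecomp}, $t_\nu$ is the reflection in $u_\nu$ on $\Lambda_\Q$, is
$-1$ on $N_\nu$, and is the identity on the other summands. We define
\begin{gather*}
\theta_{ij}=t_0t_{ij}\kappa,\qquad w_{i0}=1,\qquad
w_{ij}=\theta_{i1}\cdots\theta_{ij},\\
v_i=w_{i6}(u_0),\qquad \sigma_i=w_{i6}\,t_0\,w_{i6}^{-1}.
\end{gather*}
If $\epsilon$ denotes the involution that is $-1$ on $N_0$ and $1$ on $N_0^\perp$,
then
\begin{equation}\label{EqSigma}
\sigma_i(x)=\epsilon(x)+\frac{x\cdot v_i}{m}\,v_i.
\end{equation}

\begin{lem}\label{LemVectors}
We have $v_i=y-mq_i$, where $y$ is an integral combination of $A,B,E_0$ that does
not depend on $i$, and $q_i$ is $E_{i6}$ plus an integral combination of
$E_{i1},\dots,E_{i5}$. Furthermore $y\equiv\pm E_0$ modulo $m\Lambda$, and
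$v_i\cdot v_l=y^2>2m$ for $i\neq l$.
\end{lem}

\begin{proof}
The vector $v_i$ is an integral combination of $A,B,E_0,E_{i1},\dots,E_{i6}$, and by
symmetry its coefficients do not depend on $i$. Each generator of $W$ sends $E_0$ to
$E_0$ or to $2mA-E_0$. Since $u_0\equiv-E_0$ modulo $m\Lambda$, we get
$v_i\equiv\pm E_0$. Since $w_{i5}$ fixes $E_{i6}^1$,
\[
v_i\cdot E_{i6}^1=\theta_{i6}(u_0)\cdot E_{i6}^1=(mB-E_0)\cdot(A-E_{i6}^1)=m.
\]
This proves the assertions about the shape of $v_i$. The vectors $y,q_0,\dots,q_n$
are mutually orthogonal, and $q_i^2\leq-2m$. Therefore
$v_i\cdot v_l=y^2=v_i^2-m^2q_i^2\geq2m^3-2m>2m$.
\end{proof}

In particular,
\begin{equation}\label{EqPrivate}
v_i\cdot E_{i6}^1=m\qquad\text{and}\qquad v_i\cdot E_{l6}^1=0\quad(l\neq i).
\end{equation}

\begin{lem}\label{LemFree}
The group $\langle\sigma_0,\dots,\sigma_n\rangle$ is the free product of the groups
$\langle\sigma_i\rangle\cong\Z/2$. Its subgroup of even words is freely generated by
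$\sigma_1\sigma_0,\dots,\sigma_n\sigma_0$.
\end{lem}

\begin{proof}
Let $X_i$ be the set of $x\in L$ with $x\cdot v_i<0$ and $x\cdot(v_i+v_l)>0$ for all
$l\neq i$. Suppose that $x=y$, or that $x\in X_k$ with $k\neq i$. Then
$x\cdot v_i>0$, and $x\cdot(v_i+v_l)>0$ for all $l\neq i$. Since $\sigma_iv_i=-v_i$
and
\[
\sigma_i(v_i+v_l)=(v_i+v_l)+(y^2/m-2)\,v_i,
\]
it follows that $\sigma_ix\in X_i$. So a nonempty reduced word sends $y$ into some
$X_i$, while $y$ lies in none of them. The second claim follows from the first.
\end{proof}

Let $V$ be the lattice spanned by $v_0$ and the $q_i-q_0$, and put
$R=V\oplus\bigoplus_a\Z C_a$. The vectors $v_0,\dots,v_n$ lie in $V$ and form a
basis of $V_\Q$.

\begin{lem}\label{LemR}
The lattice $R$ is nondegenerate, orthogonal to $\Delta$, and primitive in $L$. The
norm of every vector of $V$ is divisible by $m$.
\end{lem}

\begin{proof}
The Gram matrix of the $v_i$ has the nonzero eigenvalues $-2m-y^2$ and $ny^2-2m$.
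Also $v_i\cdot\Delta=u_0\cdot\Delta=0$ and $C_a\cdot\Delta=0$. The lattice $L$ has a
basis consisting of the $C_a$, the $q_i-q_0$ for $i\geq1$, the vector $q_0$, and the
vectors
\begin{equation}\label{EqBasis}
A,\quad B,\quad E_0,\quad E_\infty,\quad E_{ij}\ \ (j\leq5),\quad
E_\nu^s\ \ (s<2m),
\end{equation}
where $E_0^1,E_0^3,\dots,E_0^{2r-1}$ are omitted. In $v_0=y-mq_0$ the coefficients
of $E_0$ and $q_0$ are coprime, so $R$ is primitive. The last claim holds because
$V\subset m\Lambda+\sum_\nu\Z E_\nu$.
\end{proof}

By a \emph{period map} we mean a homomorphism $\chi:L\to\Pic(D)$ with
$\deg\chi(x)=x\cdot\Delta$ for all $x$ and $\chi(C_a)=0$ for all $a$. Each
$\chi(E_\nu^s)$ is a point of $D$, and we write $Z_\nu(\chi)$ for the divisor formed
by the $2m$ points with label $\nu$. We call $\chi$ \emph{admissible} if it vanishes
on none of the classes
\begin{equation}\label{EqRoots}
A-B,\qquad E-E',\qquad A-E-E',\qquad B-E-E'
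\end{equation}
other than the $\pm C_a$, where $E\neq E'$ run over the $E_\nu^s$. Then
\[
Y(\chi)=Y\Bigl(\chi(A),\chi(B),\sum_\nu Z_\nu(\chi)\Bigr)
\]
is defined. We identify its Picard lattice with $L$, taking $E_0^{2a-1}$ and
$E_0^{2a}$ to be the first and second exceptional classes over the $a$th double
point. Under this identification $\chi$ is restriction to $D$, the class of $D$ is
$\Delta$, and the $C_a$ are disjoint $(-2)$-curves.

We call a period map \emph{generic} if its kernel is exactly $R$. Such maps exist.
Indeed, send the vectors \eqref{EqBasis} to linearly independent classes of the
appropriate degrees, and send the $C_a$ and the $q_i-q_0$ to $0$. The image of $y$
then has degree $y\cdot\Delta=m\,q_0\cdot\Delta$. So it is $m$ times some class, and
we send $q_0$ to that class. The kernel contains $R$ and has the same rank, so it
equals $R$ by primitivity.

\begin{lem}\label{LemModels}
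Let $\phi$ be generic and $w\in W$. Then $\phi w$ is admissible. There is a unique
isomorphism $Y(\phi)\to Y(\phi w)$ which is the identity on $D$ and whose pullback
map on $L$ is $w$.
\end{lem}

\begin{proof}
The kernel of $\phi w$ is $w^{-1}R$, which lies in $\Lambda^+$. If a vector of
$\Lambda^+$ has exactly two nonzero multiplicities, then all its $\mu_\nu$ vanish,
and the two multiplicities are $\pm\delta_a$ for some $a$. So the only classes in
\eqref{EqRoots} that lie in $\Lambda^+$ are the $\pm C_a$ and $A-B$. If $w(A-B)$
were in $R$, it would be a vector of norm $-2$ in $R\cap\Lambda=V$, contrary to
Lemma~\ref{LemR}. This proves admissibility.

If $\chi$ and $\chi t_\nu$ are admissible, the twist at $Z_\nu(\chi)$ is an
isomorphism $Y(\chi)\to Y(\chi t_\nu)$ with pullback map $t_\nu$. The swap does the
same for $\kappa$. Composing these gives existence. For uniqueness, an automorphism
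of $Y(\phi)$ that is trivial on $L$ and on $D$ descends to an automorphism of the
quadric that fixes $D$ pointwise, and so is trivial.
\end{proof}

From now on $\phi$ is generic. By \eqref{EqSigma}, $\sigma_ix-\sigma_0x$ lies in
$L\cap V_\Q=V$ for every $x\in L$. So the generic period map
\[
\phi'=\phi\sigma_i
\]
does not depend on $i$. Formula \eqref{EqSigma} also shows that
\begin{equation}\label{EqPhiPrime}
\phi'=\phi\ \text{ on }L\cap N_0^\perp,\qquad
\phi'_\Q=-\phi_\Q\ \text{ on }N_0.
\end{equation}
We set $S=Y(\phi)$ and $S'=Y(\phi')$. Lemma~\ref{LemModels} gives isomorphisms
$g_0,\dots,g_n:S\to S'$ with $g_i^*=\sigma_i$. We define automorphisms of $S$ by
\[
\gamma_i=g_0^{-1}g_i\qquad(1\leq i\leq n).
\]
Each of them fixes $D$ pointwise and preserves every $C_a$. Since
$\gamma_i^*=\sigma_i\sigma_0$, Lemma~\ref{LemFree} shows that they freely generate a
subgroup of $\Aut(S)$.

\section{The nef cone and the automorphism group}
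\label{SecAut}

In this section we show that $S$ has no $(-2)$-curves or automorphisms besides those
already found. Put $H=A+B$. Let $\calN$ be the set of $x\in L$ that have nonnegative
product with every $W$-image of every $E_\nu^s$. It is $W$-invariant. By
Lemma~\ref{LemModels}, each such image is the class of a $(-1)$-curve of $S$, or of
a $(-1)$-curve plus some $C_a$. So $\calN$ contains every nef class. Since
$A=E_\infty^1+t_\infty E_\infty^1$ and $B=\kappa A$, the elements of $\calN$ have
nonnegative products with $A$ and $B$. The following is our version of Noether's
inequality.

\begin{lem}\label{LemNoether}
Suppose $x\in\calN\cap\Lambda^+$ satisfies $x^2\leq0$ and $x\cdot\Delta\geq0$. Then
$x$ is a $W$-image of a multiple of $A$. In particular $x^2=0$ and $x\in\Lambda$.
\end{lem}

\begin{proof}
Replace $x$ by a $W$-image that minimizes the nonnegative integer $x\cdot H$. After
applying $\kappa$ if necessary, $\alpha=x\cdot B$ and $\beta=x\cdot A$ satisfy
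$\alpha\geq\beta\geq0$. The multiplicities $\mu_\nu$ and $\mu_0\pm\delta_a$ of $x$
are nonnegative, so $|\delta_a|\leq\mu_0$. Let $\mu$ be the largest of the $\mu_\nu$,
and let $\Sigma=2m\sum_\nu\mu_\nu$ be the sum of all the multiplicities. Since
$t_\nu H=H+u_\nu$, minimality gives $0\leq x\cdot u_\nu=m(\beta-2\mu_\nu)$. Together
with $x\cdot\Delta\geq0$ this yields
\[
2\mu\leq\beta,\qquad 2m\mu\leq\Sigma\leq2\alpha+2\beta\leq4\alpha.
\]
Using $x^2\leq0$ and $2r\mu\leq m\mu\leq\Sigma/2$, we find
\[
2\alpha\beta\leq2m\sum_\nu\mu_\nu^2+2\sum_a\delta_a^2
\leq\mu\Sigma+2r\mu^2\leq\tfrac32\mu\Sigma\leq3\mu(\alpha+\beta).
\]
If $\mu>0$ then $\alpha\beta>0$, and division by $3\alpha\beta$ gives
\[
\frac23\leq\frac\mu\beta+\frac\mu\alpha\leq\frac12+\frac2m.
\]
This is false because $m>12$. So $\mu=0$, hence $\beta=0$ and $x=\alpha A$.
\end{proof}

\begin{corollary}\label{CorCurves}
The only $(-2)$-curves of $S$ are $C_1,\dots,C_r$.
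\end{corollary}

\begin{proof}
By adjunction a $(-2)$-curve misses $D$, so its class lies in
$\ker\phi=R\subset\Lambda^+$. If it is not one of the $C_a$, then it has nonnegative
intersection number with every $C_a$ and every $(-1)$-curve, so its class lies in
$\calN$. This contradicts Lemma~\ref{LemNoether}.
\end{proof}

\begin{lem}\label{LemPeriods}
Every $g\in\Aut(S)$ preserves $D$ and acts trivially on $R^\perp$. Consequently
$g^*x-x\in R$ for all $x\in L$.
\end{lem}

\begin{proof}
Since $\Delta^2=8-2m(6n+8)<-2$, the curve $D$ is the only member of $|-K_S|$. So $g$
preserves $D$, and $g^*$ preserves $R=\ker\phi$ and $R^\perp$. Let $\eta=\pm1$ be
the action of $g$ on $\Pic^0(D)$. If $x\in L$ is orthogonal to $R$ and $\Delta$,
then $g^*x-\eta x$ lies in both $\ker\phi$ and $R^\perp$. It vanishes because $R$ is
nondegenerate. The same then holds for such $x$ in $L_\Q$.

We apply this to $x=E-\Delta/\Delta^2$, where $E=E_\infty^1$. If $\eta=-1$ we get
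$g^*E=-E+2\Delta/\Delta^2$, whose product with $E$ is not an integer. So $\eta=1$.
Since $g^*$ also fixes $\Delta$, it is trivial on $R^\perp$. The last claim follows
because $R$ is nondegenerate and primitive.
\end{proof}

\begin{thm}\label{ThmAut}
For every generic period map $\phi$, the automorphism group of $S=Y(\phi)$ is freely
generated by $\gamma_1,\dots,\gamma_n$.
\end{thm}

\begin{proof}
Let $g\in\Aut(S)$. The classes $g^*A$ and $g^*B$ are nef and isotropic, and they lie
in $\Lambda^+$ by Lemma~\ref{LemPeriods}. So they lie in $\Lambda$ by
Lemma~\ref{LemNoether}. Hence $g^*H-H\in R\cap\Lambda=V$.

The group $\langle\sigma_0,\dots,\sigma_n\rangle$ preserves both $\calN$ and
$H+V_\Q$. Choose $\sigma$ in this group so that $x=\sigma g^*H$ has the smallest
possible product with $H$, and write
\[
x=H+\sum_{i=0}^nc_iv_i.
\]
By \eqref{EqPrivate} we have $mc_i=x\cdot E_{i6}^1\geq0$.

Next we claim that $H\cdot v_i>0$. This number equals $\sigma_iH\cdot E_{i6}^1$, so
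it is nonnegative. It also equals $H\cdot y$, which is nonzero by the Hodge index
theorem because $H^2$ and $y^2$ are positive. This proves the claim. Now
\[
\sigma_ix\cdot H=x\cdot H+\frac{(x\cdot v_i)(v_i\cdot H)}{m},
\]
so minimality gives $x\cdot v_i\geq0$ for every $i$. Therefore
\[
2=x^2=x\cdot H+\sum_ic_i\,x\cdot v_i\geq x\cdot H\geq0.
\]
Since $H^2=2$, the Hodge index theorem forces $x=H$.

Thus the isometry $h=\sigma g^*$ fixes $H$ and $\Delta$. The vectors $hA$ and $hB$
lie in $\calN$ and have sum $H$, so all their multiplicities vanish. It follows that
$h$ preserves $\Z A\oplus\Z B$. Since it fixes $\Delta$, it permutes the $E_\nu^s$.
On $N_0$ the map $g^*$ is trivial, while $\sigma$ acts as $1$ or $-1$ according to
its parity. The space $N_0$ contains the differences of the three vectors
$E_0^{2m-2},E_0^{2m-1},E_0^{2m}$, and no permutation negates all these differences.
So $\sigma$ is even, which means that $\sigma=\gamma^*$ for some
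$\gamma\in\langle\gamma_1,\dots,\gamma_n\rangle$.

The automorphism $g\gamma$ has pullback map $h$. It fixes $H$, so it descends to the
quadric. By Lemma~\ref{LemPeriods} it preserves $D$ and each $E_\infty^s$, and so it
fixes $2m>4$ points of $D$. Therefore it fixes $D$ pointwise, and is trivial. We
conclude that $g=\gamma^{-1}$.
\end{proof}

\section{The action of $\Aut(S)$ on the $(-2)$-curves}
\label{SecAction}

It remains to choose $\phi$ so that the $\gamma_i$ act on the $C_a$ as we wish. We
begin by factoring $g_i$. For $1\leq j\leq6$ let
\[
\psi_{ij}:Y(\phi w_{i,j-1})\to Y(\phi w_{ij})
\]
be the twist at the sum of the clusters $0$ and $ij$, followed by the swap. Its
pullback map is $\theta_{ij}$. Define $\psi'_{ij}$ in the same way, using $\phi'$.
Since $\phi w_{i6}t_0=\phi'w_{i6}$, the twist at cluster $0$ is an isomorphism
$\tau_i:Y(\phi w_{i6})\to Y(\phi'w_{i6})$. By the uniqueness in
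Lemma~\ref{LemModels},
\[
g_i=(\psi'_{i6}\cdots\psi'_{i1})^{-1}\circ\tau_i\circ(\psi_{i6}\cdots\psi_{i1}).
\]
Write $M(\lambda)$ for the transformation $z\mapsto1-\lambda/z$, and put
$M(\lambda_1,\dots,\lambda_k)=M(\lambda_k)\circ\cdots\circ M(\lambda_1)$. This is a
continued fraction with numerators $\lambda_k,\dots,\lambda_1$. In the coordinates
of Section~\ref{SecSurfaces} we have
\begin{equation}\label{EqFraction}
g_i|_{C_a}=M(\lambda'_{i1a},\dots,\lambda'_{i6a})^{-1}\circ\tau_i|_{C_a}\circ
M(\lambda_{i1a},\dots,\lambda_{i6a}),
\end{equation}
where $\lambda_{ija}$ and $\lambda'_{ija}$ are the numerators, at the $a$th double
point, of the twists in $\psi_{ij}$ and $\psi'_{ij}$.

\begin{lem}\label{LemSix}
Every element of $\PGL_2(\Bbbk)$ equals $M(\lambda_1,\dots,\lambda_6)$ for some
$\lambda_1,\dots,\lambda_6\in\Bbbk^*$.
\end{lem}

\begin{proof}
If $h=M(\lambda_1,\lambda_2,\lambda_3)$, then $h(0)=1-\lambda_3$ and
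$M(\lambda_3)^{-1}h(\infty)=1-\lambda_2$. So $h$ determines $\lambda_3$, $\lambda_2$
and $\lambda_1$ in turn. The set of such $h$ is therefore constructible of dimension
$3$, and contains a dense open subset $\Omega$ of $\PGL_2$. For any $g$ the sets
$\Omega$ and $g\Omega^{-1}$ meet, so $g\in\Omega\,\Omega$.
\end{proof}

We will adjust the numerators by Lemma~\ref{LemNumerator}. The next lemma allows us
to do so without losing genericity, even when $\Bbbk$ is countable.

\begin{lem}\label{LemInterpolation}
Let $p_1,\bar p_1,\dots,p_{2r},\bar p_{2r}$ be distinct points of $D$, and let
$c_1,\dots,c_{2r}\in\Bbbk^*$. Let $Z$ be an effective divisor of degree $2m$ that
avoids these points, and let $G$ be a finitely generated subgroup of $\Pic(D)$. Then
there is a function $f\in H^0(\calO_D(Z))$ such that
\begin{enumerate}
\item $f(\bar p_k)=c_kf(p_k)\neq0$ for all $k$;
\item if $Z+\divi(f)=z_1+\dots+z_{2m}$, then the classes $z_s-z_{2m}$ with $s<2m$
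  are linearly independent in $\Pic(D)_\Q/G_\Q$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $P$ be the sum of the $4r$ given points, and let $\calU\subset H^0(\calO_D(Z))$
be the subspace defined by the equations $f(\bar p_k)=c_kf(p_k)$. It contains
$H^0(\calO_D(Z-P))$, and $\deg(Z-P)=24$. By Riemann--Roch, a general $f\in\calU$
vanishes at no point of $P$, and every subscheme of length $2$ of $D\setminus P$
imposes two independent conditions on $\calU$. A dimension count now shows that
$Z+\divi(f)$ is reduced for general $f$. Also, consider the triples $(f,z,z')$ in
which $z\neq z'$ are points of $D\setminus P$ where the section $f\in\calU$
vanishes. They form a vector bundle over an irreducible surface, hence an
irreducible variety. So the monodromy group of the $2m$ zeros is doubly transitive.

Choose an infinite finitely generated subfield $K\subset\Bbbk$ over which $D$, the
points of $Z$ and $P$, the $c_k$ and the elements of $G$ are defined. Hilbert's
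irreducibility theorem holds over such fields \cite[Chapter~9]{Serre}. It gives a
Zariski dense set of $f\in\calU(K)$ for which the $z_s$ are distinct, separable over
$K$, and permuted doubly transitively by the Galois group of $K$.

The classes $z_s-z_{s'}$ have degree at most $4m^2$ over $K$. Torsion points of $D$
are algebraic over the prime field, so those of bounded degree over $K$ have bounded
degree over the prime field. There are finitely many of these, by Northcott's
theorem in characteristic $0$ and trivially otherwise. Let $e>0$ annihilate them. If
all the $z_s-z_{s'}$ are torsion, then $e(2mz_s-Z)\sim0$ for each $s$, which leaves
finitely many possibilities for $Z+\divi(f)$. We choose $f$ in our dense set so that
(1) holds and these possibilities are avoided.

The formal rational combinations of the $z_s$ with coefficient sum $0$ form a
nontrivial irreducible representation of the Galois group, by double transitivity.
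Its natural map to $\Pic(D)_\Q$ is equivariant and nonzero. So this map is
injective, and its image contains no nonzero Galois-invariant vector. The elements
of $G_\Q$ are invariant, and (2) follows.
\end{proof}

\begin{lem}\label{LemFreeNumerators}
There is a generic period map for which all the numerators $\lambda_{ija}$ and
$\lambda'_{ija}$ take arbitrarily prescribed values in $\Bbbk^*$.
\end{lem}

\begin{proof}
We start with any generic $\phi$ and modify one cluster $ij$ at a time. Put
$w=w_{i,j-1}$, $\chi=\phi w$ and $\chi'=\phi'w$. Since $w$ fixes each $E_{ij}^s$ and
preserves $\Lambda$, equation \eqref{EqPhiPrime} gives
\[
Z_{ij}(\chi)=Z_{ij}(\chi')=Z_{ij}(\phi)\qquad\text{and}\qquad\chi(A)=\chi'(A).
\]
Call this divisor $Z$ and this class $\fa$, and let $\iota$ be the involution
$p\mapsto\fa-p$. The double points for $\chi$ and $\chi'$ are $b_a=\chi(E_0^{2a})$
and $b_a'=\chi'(E_0^{2a})$. By admissibility, $Z$ avoids the points
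$b_a,\iota b_a,b_a',\iota b_a'$.

We claim that these $4r$ points are distinct. According to \eqref{EqDecomp},
\[
E_0^{2a}=\Bigl(\frac A2-\frac{u_0}{2m}\Bigr)-\frac{C_a}2+e_a,\qquad
e_a=\frac{E_0^{2a-1}+E_0^{2a}}2-\frac{E_0}{2m}\in N_0,
\]
and the $e_a$ are linearly independent. So by \eqref{EqPhiPrime} the images of our
points in $\Pic(D)_\Q$ are
\[
\frac\fa2\pm\frac{\chi(u_0)}{2m}\pm\chi(e_a),
\]
with all four choices of signs. The nonzero vector $wu_0\in\Lambda$ is orthogonal to
every $E_{l6}^1$, because $j-1\leq5$. By \eqref{EqPrivate} it does not lie in
$V_\Q$. Hence $\phi_\Q$ is injective on $\Q wu_0\oplus N_0$, and
$\chi(u_0),\chi(e_1),\dots,\chi(e_r)$ are linearly independent. This proves the
claim.

Apply Lemma~\ref{LemInterpolation} to $Z$, the pairs $(b_a,\iota b_a)$ and
$(b_a',\iota b_a')$, and the group $G=\phi(L)$. Define a new period map by sending
$E_{ij}^s$ to $z_s$, and leaving unchanged the values on $A$, $B$ and the other
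clusters. It agrees with $\phi$ on $L\cap N_{ij}^\perp$, since $\sum_sz_s\sim Z$. It
is generic by part (2) of that lemma.

The sublattice $L\cap N_{ij}^\perp$ is $W$-invariant. It contains $A$, $B$ and every
$E_\nu^s$ with $\nu\neq ij$. So among all the twists occurring in the maps $\psi$,
$\psi'$ and $\tau$, the data $(\fa,\fb,T)$ change only for those in $\psi_{ij}$ and
$\psi'_{ij}$. For these two the only change is that $T$ becomes $T+\divi(f)$. By
Lemma~\ref{LemNumerator}, the effect is to multiply $\lambda_{ija}$ by
$f(\iota b_a)/f(b_a)$ and $\lambda'_{ija}$ by $f(\iota b_a')/f(b_a')$. These $2r$
factors are the constants $c_k$, which we were free to choose. Treating each pair
$ij$ in turn completes the proof.
\end{proof}

\begin{thm}\label{ThmMain}
Let $\Bbbk$ be an algebraically closed field that is not algebraic over a finite
field. Let $n,r\geq1$, and let $\rho_1,\dots,\rho_r:F_n\to\PGL_2(\Bbbk)$ be
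homomorphisms. Then there are a smooth projective rational surface $S$ over $\Bbbk$
and an isomorphism $\Aut(S)\cong F_n$ with the following properties. The surface has
exactly $r$ curves $C_1,\dots,C_r$ that are smooth and rational of self-intersection
$-2$. They are disjoint, and each is $\Aut(S)$-invariant. For suitable isomorphisms
$C_a\cong\bbP^1$, the restriction map $\Aut(S)\to\Aut(C_a)$ equals $\rho_a$ for
every $a$.
\end{thm}

\begin{proof}
Let $x_1,\dots,x_n$ be a basis of $F_n$, and put $x_0=1$. Start with any generic
period map. The modifications in the proof of Lemma~\ref{LemFreeNumerators} do not
change the transformations $\tau_i|_{C_a}$. Prescribe $\lambda'_{ija}=1$ for all
$i,j,a$. By Lemma~\ref{LemSix} we can then prescribe the $\lambda_{ija}$ so that the
right side of \eqref{EqFraction} is $\rho_a(x_i)$, for all $0\leq i\leq n$ and all
$a$. Let $\phi$ be the resulting generic period map, and let $S=Y(\phi)$. Then
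$\gamma_i=g_0^{-1}g_i$ acts on $C_a$ as $\rho_a(x_i)$. By Theorem~\ref{ThmAut}, the
assignment $\gamma_i\mapsto x_i$ defines an isomorphism $\Aut(S)\cong F_n$. By
Corollary~\ref{CorCurves}, there are no further $(-2)$-curves.
\end{proof}

\begin{corollary}\label{CorImage}
Let $\Gamma\subset\PGL_2(\Bbbk)$ be generated by $h_1,\dots,h_n$. There is a smooth
projective rational surface $S$, with $\Aut(S)=F_n$ and with a unique $(-2)$-curve
$C$, such that $\Aut(S)\to\Aut(C)$ has image $\Gamma$. Its kernel is the group of
relations among the $h_i$. \qed
\end{corollary}

For example, a torsion-free lattice in $\PGL_2(\Q_p)$ is free of finite rank
\cite[Chapter~II, \S1.5]{Trees}. So each such lattice is the full automorphism group
of a rational surface over $\overline{\Q}_p$, acting faithfully on a smooth rational
curve. This gives an analogue for every prime of the $3$-adic example in \cite{AD}.
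Over $\mathbb{C}$, the group $\Aut(S)$ acts on the hyperbolic $3$-space bounded by
$C$. Every complete orientable hyperbolic $3$-manifold with finitely generated
fundamental group arises as the quotient.

\begin{remark}
Our surfaces have Picard number $2+8(r+6)(3n+4)$, and each generator has clusters of
its own. This is why the method says nothing about the classical Coble surfaces,
where all the automorphisms depend on the same ten points.
\end{remark}

Finally, for a curve with two components the image need not even be computable.

\begin{thm}\label{ThmUndecidable}
There is a smooth projective rational surface $S$ over $\overline{\Q}$, with exactly
two $(-2)$-curves $C_1\cong\bbP^1$ and $C_2\cong\bbP^1$, for which no algorithm
solves the following problem. Given $h_1,h_2\in\PGL_2(\Z)$, decide whether some
automorphism of $S$ acts on $C_1$ as $h_1$ and on $C_2$ as $h_2$.
\end{thm}

\begin{proof}
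Mihailova \cite{Mihailova} proved that $F_2\times F_2$ has a finitely generated
subgroup $\Gamma$ for which membership is undecidable. Embed $F_2$ in $\PGL_2(\Z)$
by means of $z\mapsto z+2$ and $z\mapsto z/(2z+1)$. Now apply Theorem~\ref{ThmMain}
to the two components of a surjection $F_n\to\Gamma$.
\end{proof}

\end{document}
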